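\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{lemma}[theorem]{\sc Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E_f}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ft}{\widetilde f}
\newcommand{\fl}{\mathsf f_\lambda}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Aggregation by a change of variables]
{Aggregation for regression by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 62G08, Secondary 62G05, 62J05}
\keywords{aggregation, model selection, oracle inequalities, penalized least
squares}

\begin{abstract}
This note gives a short proof of the oracle inequality of Bunea, Tsybakov and
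Wegkamp, which shows that one penalized least squares estimator attains the
optimal rates of model selection, convex and linear aggregation. The usual
proofs bound the noise uniformly over each candidate subspace and then control
the resulting $\chi^2$ variables. We replace these steps by one affine
substitution in the integral of the noise density, whose Jacobian accounts for
the dimension of the subspace. The same substitution gives the bound in
probability, and also the journal version of the theorem with its explicit
constants.
\end{abstract}

\maketitle

\section{Introduction}

\noindent We consider the regression model
\begin{equation}\label{model}
Y_i=f(X_i)+W_i,\qquad i=1,\dots,n,
\end{equation}
with fixed design points $X_i$ and Gaussian errors $W_i$. Functions
$f_1,\dots,f_M$ are given, and $\fl=\sum_j\lambda_jf_j$ for $\lambda\in\RR^M$.
An aggregate is an estimator of $f$ designed to compete with the best $\fl$ as
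$\lambda$ ranges over a set $H^M$. In the terminology of Nemirovski (2000), one
speaks of model selection (MS) aggregation when $H^M$ consists of the $M$
coordinate vectors, of convex (C) aggregation when
$H^M=\{\lambda:\lambda_j\ge0,\ \sum_j\lambda_j\le1\}$, and of linear (L)
aggregation when $H^M=\RR^M$. Tsybakov (2003) identified the optimal rates for
the excess risk:
\begin{equation}\label{rates}
\psi_{n,M}=\begin{cases}
(\log M)/n&\text{for (MS)},\\
M/n&\text{for (L), and for (C) if }M\le\sqrt n,\\
\sqrt{\log(1+M/\sqrt n)/n}&\text{for (C) if }M>\sqrt n.
\end{cases}
\end{equation}
Bunea, Tsybakov and Wegkamp (2004), henceforth BTW, showed that least squares
with a hard threshold penalty attains all three rates at once, with a leading
constant arbitrarily close to one. This follows from their main result, the
oracle inequality in their Theorem 3.1, which is the subject of this note.
Their results on random design, on the $L_1$ penalty and on lower bounds are
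separate, and we do not treat them.

The difficulty in the theorem is the scalar product of the noise with the
aggregate, which lies in a subspace chosen from the data. The established
treatment has three steps. First, the Cauchy--Schwarz inequality bounds this
product in terms of the projection of the noise on a shifted or enlarged
subspace. Second, the inequality $2xy\le cx^2+y^2/c$ separates the projection
from the loss. Third, the projections are controlled simultaneously by
deviation bounds, which are summed over the subspaces and integrated. BTW take
this route, with a $\chi^2$ tail inequality. The shortest version known to us
is the proof of Theorem 2.2 in Giraud (2021), which streamlines Birg\'e and
Massart (2001) and uses Gaussian concentration. Variants for other noise
distributions are given by Rigollet (2015, Chapter 3) and Massart and Rivoirard
(2025). The journal version, Bunea, Tsybakov and Wegkamp (2007), quotes a
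general theorem of Birg\'e and Massart instead. Using the $\chi^2$ moment
generating function shortens the third step, but leaves the first two in place.

Our proof uses none of the three steps. Let $\varphi$ be the density of the
noise vector $W$, let $\Pi$ be an orthogonal projection of rank $d$, and let
$0<t<1$. Then $W-t(\Pi Y-f)$ is an affine function of $W$ with Jacobian
$(1-t)^d$. Since $\varphi$ integrates to one,
\begin{equation}\label{idea}
\EE\,\frac{\varphi\big(W-t(\Pi Y-f)\big)}{\varphi(W)}=(1-t)^{-d}.
\end{equation}
Up to scaling, the logarithm of this ratio is exactly the scalar product in
question minus a small multiple of the loss. Summing \eqref{idea} over the
subspaces, with weights given by the penalty, and applying Jensen's inequality
proves the theorem. The only other estimate needed is a count of subsets, as in
the earlier proofs.

Summing weighted likelihood ratios and then taking logarithms is the method of
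minimum description length risk bounds, which goes back to Barron and Cover
(1991). Chatterjee and Barron (2014) apply it to an $\ell_0$ penalty, by means
of a discretization of the parameter and a $\chi^2$ moment generating function.
Closest to our argument is Bellec (2018), who treats affine estimators,
following Dai {\em et al.} (2014). He too bounds an exponential moment of a
noise term minus a quadratic term, sums over the candidates, and concludes by
Jensen's inequality or a Chernoff bound. His moment bound comes from estimates
for linear and quadratic forms of the noise. Identity \eqref{idea} is an
elementary case of the classical transformation formula for Gaussian measures
[see Ramer (1974)]. Our contribution is the observation that it can replace all
of these estimates in the problem at hand.

Section 2 fixes the notation. Section 3.1 states the bounds in expectation and
in probability, and Section 3.2 contains their complete proofs. In Section 4 we
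recover the journal version of the theorem from the same lemma.

\section{Notation and assumptions}

\noindent Throughout, $n\ge1$ and $M\ge2$, and we work under the following
condition.

\medskip
\noindent{\sc Assumption (A1)} {\it The points $X_i$ are nonrandom, and
$W=(W_1,\dots,W_n)$ has the $N(0,\sigma^2I)$ distribution, with $\sigma>0$.}

\medskip
\noindent BTW also impose boundedness, which we need only for the (C) case of
Corollary \ref{cor}.

\medskip
\noindent{\sc Assumption (A2)} {\it Each of $|f|,|f_1|,\dots,|f_M|$ is bounded
by a constant $L$.}

\medskip
A function is identified with the vector of its values at $X_1,\dots,X_n$, so
that \eqref{model} reads $Y=f+W$. We write
$\langle u,v\rangle_n=n^{-1}\sum_iu_iv_i$ and
$\|u\|_n^2=\langle u,u\rangle_n$. The density of $W$ is
\[
\varphi(w)=(2\pi\sigma^2)^{-n/2}\exp\big(-\|w\|_n^2/\tau\big),
\qquad\text{where }\tau=2\sigma^2/n.
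\]
For $J\subseteq\{1,\dots,M\}$, let $\Pi_J$ be the orthogonal projection of
$\RR^n$ onto the span of $\{f_j:j\in J\}$. Its rank is at most $|J|$, and
$\Pi_\emptyset=0$. The $f_j$ may be linearly dependent.

Put $J(\lambda)=\{j:\lambda_j\ne0\}$, $M(\lambda)=|J(\lambda)|$ and
$\wh S(\lambda)=\|Y-\fl\|_n^2$. Our penalties have the form
$\pen(\lambda)=p(M(\lambda))$, with $p$ nondecreasing. The aggregate is
$\ft=\mathsf f_{\wh\lambda}$, where $\wh\lambda$ is any measurable minimizer of
\begin{equation}\label{crit}
\wh S(\lambda)+\pen(\lambda),\qquad\lambda\in\RR^M.
\end{equation}
The minimum is attained, since it suffices to compare the finitely many least
squares fits $\Pi_JY$. The {\it hard threshold penalty} of BTW, with parameters
$a>1$ and $K_0>0$, is given by
\begin{equation}\label{pen}
p(m)=\frac{K_0a\sigma^2}{n}\,h(m),\qquad
h(m)=m\log\Big(1+\frac{M}{m\vee1}\Big).
\end{equation}

\section{Aggregation with the hard threshold penalty}

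\subsection{\sc Oracle inequalities}
We begin with the bound in expectation.

\begin{theorem}\label{main}
Let $\ft$ be the aggregate with penalty \eqref{pen}, where $a>1$ and
$K_0\ge12$. Then
\begin{equation}\label{oracle}
\EE\|\ft-f\|_n^2\le\frac{2a}{2a-1}\,
\inf_{\lambda\in\RR^M}\Big\{\|\fl-f\|_n^2+\pen(\lambda)\Big\}
+\frac{12a\sigma^2}{n}.
\end{equation}
In particular, with $C_1=2K_0$ and $C_2=12$,
\begin{multline}\label{btw}
\EE\|\ft-f\|_n^2\le\inf_{\lambda\in\RR^M}\bigg\{\frac{a+1}{a-1}\|\fl-f\|_n^2\\
+C_1a\sigma^2\frac{M(\lambda)}{n}
\log\Big(1+\frac{M}{M(\lambda)\vee1}\Big)\bigg\}+C_2\frac{a\sigma^2}{n}.
\end{multline}
\end{theorem}

Inequality \eqref{btw} is Theorem 3.1 of BTW, with explicit constants that are
uniform over $a>1$. The proof is in Section 3.2. For completeness, we recall how
BTW deduce the three rates from it.

\begin{corollary}[MS, L, C]\label{cor}
Assume (A2). Let $\eps>0$, and take $a=1+1/\eps$ and $K_0\ge12$ in \eqref{pen}.
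There is a constant $C=C(K_0,\sigma,L)$ such that, in each of the three cases
of \eqref{rates},
\[
\EE\|\ft-f\|_n^2\le(1+\eps)\inf_{\lambda\in H^M}\|\fl-f\|_n^2
+C(1+\eps^{-1})\psi_{n,M}.
\]
\end{corollary}

\begin{proof}
The leading constant in \eqref{oracle} is at most $\min(1+\eps,2)$, and
$1/n\le2\psi_{n,M}$. The bounds $h(1)\le2\log M$ and $h(M(\lambda))\le M\log2$
settle all cases except (C) with $y=M/\sqrt n>1$. In that case put
$x=1/\psi_{n,M}$. If $x<1$, use $\lambda=0$ and $\|f\|_n^2\le L^2\psi_{n,M}$.

If $x\ge1$, use Maurey's sampling argument. Given $\lambda\in H^M$, average
$m=\lfloor x\rfloor$ independent random functions, each equal to $f_j$ with
probability $\lambda_j$ and to $0$ with the remaining probability. The average
has mean $\fl$ and pointwise variance at most $L^2/m\le2L^2\psi_{n,M}$. Hence
some realization $\mathsf f_{\lambda'}$, with $M(\lambda')\le x$, satisfies
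$\|\mathsf f_{\lambda'}-f\|_n^2\le\|\fl-f\|_n^2+2L^2\psi_{n,M}$. Since
$M/x=y\sqrt{\log(1+y)}\le y^2$, we also have
\[
h(M(\lambda'))\le x\log(1+M/x)\le2x\log(1+y)=2n\psi_{n,M}.
\]
Now insert $\lambda'$ in \eqref{oracle}.
\end{proof}

The next statement implies the bound in probability of BTW (their Theorem 3.5).

\begin{theorem}\label{prob}
Let $\ft$ be the aggregate with penalty \eqref{pen}, where $a>1$ and
$K_0\ge24$. Then, for all $\delta>0$,
\begin{multline*}
\PP\bigg(\|\ft-f\|_n^2\ge\inf_{\lambda\in\RR^M}
\Big\{\frac{2a+1}{2a-1}\|\fl-f\|_n^2+2\pen(\lambda)\Big\}+\delta\bigg)\\
\le4\exp\Big(-\frac{n\delta}{16a\sigma^2}\Big).
\end{multline*}
\end{theorem}

\subsection{\sc Proof of Theorems \ref{main} and \ref{prob}}

\begin{lemma}\label{key}
Let $\pen(\lambda)=p(M(\lambda))$. Fix $0<t<1$ and $g\in\RR^n$, and set
\[
\xi(g)=2\langle W,\ft-g\rangle_n-t\|\ft-g\|_n^2-\pen(\wh\lambda).
\]
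Then
\[
\EE\,e^{t\xi(g)/\tau}\le Z,\qquad\text{where }
Z=\sum_{m=0}^M\binom Mm(1-t)^{-m}e^{-tp(m)/\tau}.
\]
\end{lemma}

\begin{proof}
Let $\wh J=J(\wh\lambda)$. Small changes in the nonzero coordinates of
$\wh\lambda$ do not affect the penalty, so $Y-\ft$ is orthogonal to $f_j$ for
every $j\in\wh J$. Thus $\ft=\Pi_{\wh J}Y$. By the formula for $\varphi$, it
follows that $e^{t\xi(g)/\tau}$ is the term $J=\wh J$ in the sum of positive
terms
\[
\sum_{J\subseteq\{1,\dots,M\}}e^{-tp(|J|)/\tau}\,
\frac{\varphi\big(W-t(\Pi_JY-g)\big)}{\varphi(W)}.
\]
For each fixed $J$, the expectation of the ratio is
\begin{equation}\label{jac}
\int_{\RR^n}\varphi\big((I-t\Pi_J)w-t(\Pi_Jf-g)\big)\,dw
=\frac1{\det(I-t\Pi_J)}=(1-t)^{-\rank\Pi_J}.
\end{equation}
Since $\rank\Pi_J\le|J|$, the sum has expectation at most $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Expanding $\wh S(\wh\lambda)=\|W-(\ft-f)\|_n^2$ gives the identity
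\[
(1-t)\|\ft-f\|_n^2=\wh S(\wh\lambda)+\pen(\wh\lambda)-\|W\|_n^2+\xi(f).
\]
All terms are integrable, because $\|\ft\|_n\le\|Y\|_n$. By Lemma \ref{key} and
Jensen's inequality,
\begin{equation}\label{risk}
(1-t)\,\EE\|\ft-f\|_n^2\le
\EE\big\{\wh S(\wh\lambda)+\pen(\wh\lambda)\big\}-\sigma^2+\frac\tau t\log Z.
\end{equation}
As $\wh\lambda$ minimizes \eqref{crit}, we may replace it on the right by any
fixed $\lambda$, and then $\EE\wh S(\lambda)-\sigma^2=\|\fl-f\|_n^2$.

Take $t=1/(2a)$, so that $(1-t)^{-1}\le2$, $\tau/t=4a\sigma^2/n$ and
$tp(m)/\tau\ge3h(m)$. From $\binom Mm\le(eM/m)^m$ and $(1+x)^3\ge8x$ for
$x\ge1$, we get
\begin{equation}\label{count}
Z\le1+\sum_{m=1}^M\Big(\frac{2eM/m}{(1+M/m)^3}\Big)^m
\le\sum_{m=0}^\infty\Big(\frac e4\Big)^m<4.
\end{equation}
Dividing \eqref{risk} by $1-t$ proves \eqref{oracle}, since $8\log4<12$.
Inequality \eqref{btw} follows because $2a/(2a-1)$ is smaller than both $2$ and
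$(a+1)/(a-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prob}]
Take $t=1/(4a)$. Again $tp(m)/\tau\ge3h(m)$, so \eqref{count} holds. The
infimum in the statement is attained at a nonrandom $\lambda$, for the same
reason as the minimum of \eqref{crit}. Comparing the values of \eqref{crit} at
$\wh\lambda$ and at $\lambda$ gives
\[
\|\ft-f\|_n^2\le\|\fl-f\|_n^2+\pen(\lambda)+t\|\ft-\fl\|_n^2+\xi(\fl).
\]
Since $\|\ft-\fl\|_n^2\le2\|\ft-f\|_n^2+2\|\fl-f\|_n^2$ and $1-2t\ge1/2$, we
obtain
\[
\|\ft-f\|_n^2\le\frac{2a+1}{2a-1}\|\fl-f\|_n^2+2\pen(\lambda)
+2\max\{\xi(\fl),0\}.
\]
The event in the statement therefore implies $\xi(\fl)\ge\delta/2$. By Lemma
\ref{key} and Markov's inequality, its probability is at most
$4e^{-t\delta/(2\tau)}$, which is the stated bound.
\end{proof}

\section{Aggregation with the BIC-type penalty}

\noindent In the journal version, Bunea, Tsybakov and Wegkamp (2007) replace
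\eqref{pen} by
\begin{equation}\label{bic}
p(m)=\frac{2\sigma^2m}{n}\Big\{1+\frac{2+\eps}{1+\eps}\sqrt{\ell_m}
+\frac{1+\eps}{\eps}\,\ell_m\Big\},\qquad
\ell_m=2\log\frac{eM}{m\vee1},
\end{equation}
where $\eps>0$. The sequence $m\ell_m$ increases on $\{0,\dots,M\}$, and hence
so does $p(m)$. Their Theorem 3.1 is the following statement. It too is a
consequence of \eqref{risk}, which was derived for an arbitrary $p$ and any
$0<t<1$.

\begin{theorem}\label{journal}
For every $\eps>0$, the aggregate with penalty \eqref{bic} satisfies
\begin{multline*}
\EE\|\ft-f\|_n^2\le(1+\eps)\inf_{\lambda\in\RR^M}\bigg\{\|\fl-f\|_n^2
+\frac{\sigma^2M(\lambda)}{n}
\Big(5+\frac{2+3\eps}{\eps}\,\ell_{M(\lambda)}\Big)\bigg\}\\
+\frac{6(1+\eps)^2}{\eps(e-1)}\,\frac{\sigma^2}{n}.
\end{multline*}
\end{theorem}

\begin{proof}
Take $t=\min\{\eps/(1+\eps),1/2\}$. Since $\ell_m\ge2$, either value of the
minimum gives $tp(m)/\tau\ge m(1+\ell_m/2)$. As
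$\binom Mm\le e^{m\ell_m/2}$, we get $Z\le\sum_{m\ge0}(2/e)^m<4$.

Given $\lambda$, choose $J\subseteq J(\lambda)$ indexing a basis of the span of
$\{f_j:j\in J(\lambda)\}$, and put $d=|J|$. Comparison of $\ft$ with $\Pi_JY$
yields
\begin{align*}
\EE\big\{\wh S(\wh\lambda)+\pen(\wh\lambda)\big\}-\sigma^2
&\le\EE\|Y-\Pi_JY\|_n^2+p(d)-\sigma^2\\
&=\|f-\Pi_Jf\|_n^2+p(d)-\sigma^2d/n\\
&\le\|\fl-f\|_n^2+\frac{\sigma^2d}{n}\Big(5+\frac{2+3\eps}{\eps}\,\ell_d\Big),
\end{align*}
where we used $4\sqrt{\ell_d}\le4+\ell_d$. The last term does not decrease when
$d$ is replaced by $M(\lambda)$. Substitute in \eqref{risk} and divide by
$1-t$. The result follows from
\[
\frac1{1-t}\le1+\eps,\qquad
\frac1{t(1-t)}\le\frac{(1+\eps)^2}{\eps},\qquad
2\log4<\frac6{e-1}.\qedhere
\]
\end{proof}

\medskip
\noindent{\sc Remarks.}

\medskip
\noindent 1. The constant $C_1$ in \eqref{btw} depends on $K_0$, as it does in
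the proof of BTW. This cannot be avoided. For fixed data, $\ft=0$ once $K_0$ is
large enough, so no bound of the form \eqref{btw} can hold uniformly in $K_0$
when $f=f_1$ has large norm. The choice $K_0=12$ gives $C_1=24$ and $C_2=12$.

\medskip
\noindent 2. Differentiating \eqref{idea} at $t=0$ gives
$\EE\langle W,\Pi Y-f\rangle_n=\sigma^2d/n$, the identity behind Mallows' $C_p$.
Thus \eqref{idea} is an exponential form of that identity. Its integrand is
positive, and this is what allows us to pass from a fixed subspace to a
selected one by summation.

\end{document}
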